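\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bH{\mathbb{H}}
\newcommand\bS{\mathbb{S}}
\newcommand\bD{\mathbb{D}}
\newcommand\bT{\mathbb{T}}
\newcommand\F{\mathcal{F}}
\newcommand\Op{\mathcal{O}p}
\newcommand\qi{\mathbf{i}}
\newcommand\qj{\mathbf{j}}
\newcommand\qk{\mathbf{k}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Symplectic foliations of spheres with four-dimensional leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
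We determine the spheres that carry a symplectic foliation with four-dimensional leaves, or equivalently a regular Poisson structure of rank four. They are $\bS^5$, where such a foliation was found by Mitsumatsu, and the spheres $\bS^{8l-1}$, $l\geq1$. On $\bS^7$ the structure is built from an open book and a foliation by surfaces along which the Hopf bundle is flat. The higher spheres are assembled from two kinds of model pieces. All the constructions use a refinement of Thurston's $h$-principle for foliations by surfaces, in which a given torus bundle is made flat along the leaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A {\em symplectic foliation} is a smooth foliation together with a smoothly varying symplectic form on its leaves. It is the same thing as a Poisson structure of constant rank, the rank being the dimension of the leaves. We find all spheres that have a Poisson structure of constant rank four.

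The first new case is $\bS^7$. Consider the Hopf fibrations $\bS^7\to\C\mathbb{P}^3\to\bS^4$, and the rotation of $\bS^4$ about a two-sphere. Away from the axis of rotation, two directions of our leaves are given by the Hopf vector field and a lift of the rotation. Near the axis these two directions are turned into a family of Reeb components. The natural candidates for the other two directions are the fibers of $\C\mathbb{P}^3\to\bS^4$, but the Hopf bundle has non-zero degree on these spheres, so they do not lift to $\bS^7$. We break them open by an $h$-principle, keeping them only near a thin wall where they are needed to absorb a twist. The wall is slanted, so that it contains no whole sphere.

A sphere of dimension $8l-1$ is a join of $l$ copies of $\bS^7$. We cut it into caps of the form $\bS^7\times\bD^m$ and pieces with three boundary components, which we call pairs of pants. Each cutting hypersurface is a product of two spheres, and near it the Poisson structure is a product of two structures of rank two.

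\subsection{Motivating the problem}

Which manifolds admit a Poisson structure of a given constant rank is a basic existence problem in Poisson geometry, see Bertelson \cite{Bert:fol}. On open manifolds there are $h$-principles, due to Bertelson \cite{Bert:h} and Fernandes--Frejlich \cite{FF}, which extend Gromov's theorem on symplectic forms. These methods do not apply to closed manifolds. (The closed case is also the subject of the preprint arXiv:1710.09305, which we do not use.)

In rank two any leafwise area form is symplectic, and the problem belongs to foliation theory. By Reeb's example and a theorem of Thurston \cite{Thurston}, $\bS^n$ has a Poisson structure of constant rank two exactly when $n=2$ or $n\equiv3 \pmod 4$. Rank four is the first rank in which closedness of the leafwise form is a real condition. Mitsumatsu \cite{Mit} showed that Lawson's foliation of $\bS^5$ \cite{Lawson} carries a leafwise symplectic form. To our knowledge, $\bS^5$ is the only sphere on which a Poisson structure of constant rank greater than two has been constructed in the published literature.

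Like Lawson and Mitsumatsu, we start from an open book and place Reeb components along its binding. Their foliation has codimension one, and away from the binding its leaves are the pages. Our foliation of $\bS^7$ has codimension three, and its leaves are transverse to the pages. The extra room is what allows Thurston's theorem to be used.

\subsection{Statement of results}

All objects are of class $C^\infty$, and a Poisson structure {\em of rank $2k$} has rank $2k$ at every point.

\begin{theorem}\label{thm:main}
The sphere $\bS^n$ has a Poisson structure of rank four if and only if $n=5$ or $n\equiv 7\pmod 8$.
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{subsec:assemble}. Its new content is the existence statement for $n\equiv7\pmod 8$. It shows that for $n\geq5$, the existence of a field of $4$-planes is the only obstruction. We make no claim about higher ranks, or about general closed manifolds. The seven-dimensional case, proved in Section \ref{subsec:subst}, comes with a symmetry.

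\begin{theorem}\label{thm:seven}
The sphere $\bS^7$ has a Poisson structure of rank four that is invariant under the Hopf circle action. In particular $\R\mathbb{P}^7$ has a Poisson structure of rank four.
\end{theorem}

Both theorems rest on the following $h$-principle. Let $M\to N$ be a principal $\bT^d$-bundle. A {\em horizontal structure} on $M$ is a $\bT^d$-invariant Poisson structure of rank two whose planes contain no non-zero vector tangent to the fibers. It projects to an oriented plane field on $N$. We write $\Op(A)$ for an unspecified open neighborhood of a set $A$.

\begin{theorem}\label{thm:flat}
Let $M\to N$ be a principal $\bT^d$-bundle with $\dim N\geq4$, and let $A\subset N$ be a closed set with relatively compact complement. Suppose that $\sigma$ is a horizontal structure over $\Op(A)$, whose projected plane field extends to an oriented plane field $\xi$ on $N$. Then there is a horizontal structure on $M$ that equals $\sigma$ over $\Op(A)$, and whose projected plane field is homotopic to $\xi$ relative to $\Op(A)$.
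\end{theorem}

\noindent The proof of Theorem \ref{thm:flat} is deferred to Section \ref{sec:flat}, which does not depend on Sections \ref{sec:seven} and \ref{sec:model}.

\section{Background}

In this section we collect the facts about bivectors, foliations and plane fields that are needed later.

\subsection{Poisson structures of rank two and four}

A bivector field $\pi$ is Poisson if its Schouten bracket $[\pi,\pi]$ vanishes. A nowhere zero decomposable bivector field is Poisson exactly when its plane field is integrable. So a Poisson structure of rank two is an oriented foliation by surfaces with a positive leafwise area form. Such area forms can always be extended by a partition of unity.

A {\em Casimir} of a Poisson structure $\sigma$ is a function that is constant on the leaves. For a Casimir $f$ and vector fields $V$, $W$, the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
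[\sigma,f\,V\wedge W]=\pm f\,(V\wedge L_W\sigma-W\wedge L_V\sigma).
\end{equation}
We call a vector field $U$ {\em adapted} to $\sigma$ if it is tangent to the leaves and $L_U\sigma=0$. Equivalently, $U=\iota_\alpha\sigma$ for a leafwise closed one-form $\alpha$.

\begin{lemma}\label{lem:sum}{\rm(Sums and twisted products)}
Let $\sigma$, $\tau$ be Poisson structures of rank two.
\begin{enumerate}
\item\label{part:sum} If they are defined on the same manifold, $[\sigma,\tau]=0$, and $\sigma\wedge\tau$ is nowhere zero, then $\sigma+\tau$ is Poisson of rank four.
\item\label{part:twist} If they are defined on $M$ and $M'$ respectively, with adapted vector fields $U$ and $Z$, then $\sigma+\tau-U\wedge Z$ is Poisson of rank four on $M\times M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is immediate. In the second, all brackets between the three summands vanish, by \eqref{eq:leibniz} and $[U,Z]=0$. The sum is tangent to the product foliation. Its exterior square is $2\sigma\wedge\tau$, because $U\wedge\sigma=0$ and $Z\wedge\tau=0$.
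\end{proof}

\subsection{Foliations by surfaces}\label{subsec:surf}

We use the following theorem of Thurston \cite{Thurston}. A detailed proof is given by Mitsumatsu--Vogt \cite{MV}.

\begin{theorem}\label{thm:thurston}{\rm(Thurston)}
Let $N$ be a manifold of dimension at least four, and $A\subset N$ a closed set with relatively compact complement. A field of $2$-planes on $N$ that is integrable on $\Op(A)$ is homotopic, relative to $\Op(A)$, to the tangent field of a smooth foliation.
\end{theorem}

Let $M\to N$ be a principal $\bT^d$-bundle and $\F$ a foliation of $N$. A {\em leafwise connection} is an invariant lift of $T\F$ to $M$. Leafwise connections form an affine space over the $\R^d$-valued leafwise one-forms. Adding $\beta$ to the connection adds $d_\F\beta$ to its curvature, and the lift is integrable exactly when the curvature vanishes. Thus a horizontal structure on $M$ amounts to a Poisson structure of rank two on $N$ and a flat leafwise connection. A convex combination of flat leafwise connections, with coefficients that are constant on leaves, is again flat.

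\begin{corollary}\label{cor:adapted}{\rm(Extending adapted vector fields)}
Let $N$ and $A$ be as in Theorem \ref{thm:flat}. Let $\sigma$ be a Poisson structure of rank two on $\Op(A)$ with an adapted vector field $U$, and suppose that the oriented plane field of $\sigma$ extends to a plane field $\xi$ on $N$. Then the germ of $(\sigma,U)$ along $A$ extends to a pair of the same kind on $N$, with plane field homotopic to $\xi$ relative to $\Op(A)$.
\end{corollary}

\begin{proof}
A leafwise closed one-form is a flat leafwise connection on the trivial circle bundle, so Theorem \ref{thm:flat} applies.
\end{proof}

\subsection{Plane fields on spheres}\label{subsec:planes}

Let $\Gr(m)$ be the Grassmannian of oriented $2$-planes in $\R^m$. It is simply connected for $m\geq3$. For $m\geq5$ the Stiefel manifold of $2$-frames is $2$-connected, so the Euler number of the tautological bundle is an isomorphism $\pi_2(\Gr(m))\to\Z$.

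By a {\em quaternionic space} $E$ we mean a Euclidean right $\bH$-module isomorphic to $\bH^m$ with $m\geq2$. Its unit sphere and unit disk are $\bS(E)$ and $\bD(E)$. On $\bS(E)$ we have the {\em Hopf field} $X(x)=x\qi$ and the oriented plane field
\[\xi_E(x)=\langle x\qj,x\qk\rangle.\]
A Poisson structure of rank two on $\bS(E)$ is {\em standard} if its oriented plane field is homotopic to $\xi_E$. Standard structures exist by Theorem \ref{thm:thurston}.

On $\bS(E)\times\R$, with coordinate $t$ on the second factor, the fields $\partial_t$, $x\qi$, $x\qj$, $x\qk$ are independent. Since $\Gr(4)$ is connected, the plane field $\langle X,\partial_t\rangle$, with either orientation, is homotopic to $\xi_E$ through plane fields with constant coefficients in this frame.

\section{The seven-sphere}\label{sec:seven}

In this section we prove Theorem \ref{thm:seven}, in a form that also applies to products of $\bS^7$ with other manifolds.

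\subsection{An open book}

View $\bS^7$ as the unit sphere in $\bH^2$, with coordinates $(u,w)$. The group $\bS^3$ of unit quaternions acts on the right. Let $B=\C\mathbb{P}^3$ be the quotient of $\bS^7$ by the Hopf circle. The bivector field $x\qj\wedge x\qk$ is invariant under $X$, and projects to a Poisson structure $\bar\sigma_0$ on $B$. Its leaves are the fibers of $B\to\bS^7/\bS^3$, with round area forms. We call them the {\em fiber spheres}, and denote their tangent plane field by $\xi_0$.

The function $q:\bS^7\to\C$ and the flow $\rho_t$ given by
\begin{align*}
q(u,w)&=|u|^2-|w|^2+2i\re(w\bar u),\\
\rho_t(u,w)&=\left(u\cos\tfrac t2-w\sin\tfrac t2,\ u\sin\tfrac t2+w\cos\tfrac t2\right)
\end{align*}
are respectively invariant and equivariant under $\bS^3$. We have $q\circ\rho_t=e^{it}q$. The map $\rho_{2\pi}=-\mathrm{Id}$ acts trivially on $B$. Put
\[K=q^{-1}(0),\qquad \theta=\arg q:\bS^7\setminus K\to\R/2\pi\Z,\]
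and let $Q\subset B$ be the image of $K$.

We need coordinates near $K$. Let $\bS^2$ be the sphere of unit imaginary quaternions. For $v\in\bS^2$ and $z\in\C$, write $z_v=\re z+v\im z$. Define
\[\Psi:\bS^3\times\bS^2\times\{|z|<1\}\to\bS^7,\qquad
\Psi(g,v,z)=\frac{\big((1+z_v)g,\ v(1-z_v)g\big)}{\sqrt{2(1+|z|^2)}}.\]
At this point $wu^{-1}=v(1-z_v)(1+z_v)^{-1}$. Since $z\mapsto i(1-z)/(1+z)$ maps the unit disk onto the upper half-plane, $\Psi$ is a diffeomorphism onto the set where $u$, $w$ are linearly independent over $\R$. This is the set $\{|q|<1\}$. Computing in the commutative field $\R+\R v$, we get
\[q\circ\Psi=\frac{2z}{1+|z|^2},\qquad \rho_t\Psi(g,v,z)=\Psi(e^{-vt/2}g,\,v,\,e^{it}z).\]
In these coordinates $K=\bS^3\times\bS^2$, $Q=\bS^2\times\bS^2$, and $z=re^{i\theta}$. The right action of $\bS^3$ is on the variable $g$. The generator of $\rho$ is $\partial_\theta+R$, where $R$ generates the flow $g\mapsto e^{-vt/2}g$.

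A fiber sphere is given by fixing $(v,z)$, and is parametrized by $g\qi g^{-1}\in\bS^2$. The field $R$ rotates it about the axis $v$, and preserves the height function
\[h=\langle g\qi g^{-1},v\rangle\in[-1,1].\]
Define the {\em wall}
\[W=\{|\ell|\leq\tfrac1{16}\},\qquad\text{where }\ \ell=r-\tfrac12-\tfrac h4 .\]
It is a compact subset of $\{\frac3{16}\leq r\leq\frac{13}{16}\}$. The function $\ell$ is invariant under $X$, $R$ and $\partial_\theta$, and we use the letter $W$ also for the image of the wall in $B$. Choose a smooth function $\chi$ with $\chi(\ell)=0$ for $\ell\leq-\frac1{32}$ and $\chi(\ell)=1$ for $\ell\geq\frac1{32}$, and set
\[\Theta=\partial_\theta+\chi(\ell)R .\]
For $r>\frac{13}{16}$ this is the generator of $\rho$, so $\Theta$ extends to all of $\bS^7$. It satisfies
\[[X,\Theta]=0,\qquad d\theta(\Theta)=1,\qquad \Theta=\partial_\theta\ \text{ near }K.\]
On $B$ it preserves $\xi_0$, because it differs from the generator of $\rho$ by a field tangent to the fiber spheres.

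\subsection{A foliation of the pages}

\begin{proposition}\label{prop:pages}{\rm(Foliation of the pages)}
There is a standard Poisson structure $\sigma$ of rank two on $\bS^7$, horizontal for the Hopf bundle, with the following properties.
\begin{enumerate}
\item On a neighborhood $K\times\{|z|<\eps\}$ of $K$, it is pulled back from $K$.
\item The function $\theta$ is a Casimir on $\bS^7\setminus K$.
\item\label{part:theta} We have $X\wedge L_\Theta\sigma=0$ everywhere, and $L_\Theta\sigma=0$ on $\{|\theta|<\frac\pi2\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P=\{\theta=0\}\subset B\setminus Q$ be the page. It is a five-manifold whose only end is $Q\times\{0<r<1\}$, with $r\to0$.

\vskip .1in
{\sc Step 1}: {\em Near the wall, the Hopf bundle has a flat connection along the fiber spheres.}

For $v\in\bS^2$, the space $\bH$ is the sum of the two lines $\{g: vg=\pm g\qi\}$, which are complex lines for right multiplication by $\qi$. The components of $g$ are $g_\pm=\frac12(g\mp vg\qi)$, and $g_\pm$ vanishes exactly where $h=\mp1$. Along each orbit of $\bS^3$, the angular form $\vartheta_\pm=d\arg g_\pm$ is closed and takes the value $1$ on $X$. So $\vartheta_\pm$ is a flat connection along the fiber spheres over $\{h\neq\mp1\}$.

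Choose a function $m(r)$ that equals $0$ for $r\leq\frac38$ and $1$ for $r\geq\frac58$. On the neighborhood $\{|\ell|<\frac18\}$ of $W$, the equality $h=1$ forces $r>\frac58$, and $h=-1$ forces $r<\frac38$. Hence
\[\vartheta=m(r)\,\vartheta_++(1-m(r))\,\vartheta_-\]
is smooth there. It is flat because $r$ is constant on fiber spheres.

\vskip .1in
{\sc Step 2}: {\em Construction over one page.}

Theorem \ref{thm:flat}, applied to $K\to Q$ with $A=\emptyset$, gives a horizontal structure $\sigma_K$ on $K$ whose projected plane field is homotopic to $\xi_0$. Over $P$, prescribe the pullback of $\sigma_K$ near $\{r\leq\frac1{16}\}$, and the lift of $\bar\sigma_0$ by $\vartheta$ near $W\cap P$. The projected plane field extends over $P$: follow the homotopy on $Q$ as $r$ runs from $\frac1{16}$ to $\frac18$, and use $\xi_0$ on the rest of $P$. Theorem \ref{thm:flat} now gives a horizontal structure over $P$. It consists of a Poisson structure $\bar\sigma_P$ on $P$ and a flat leafwise connection $\vartheta_P$.

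\vskip .1in
{\sc Step 3}: {\em Transport to the other pages.}

Consider the time $2\pi$ map of $\Theta$ on $P$. It is the identity outside $W$, since there $\Theta$ is either $\partial_\theta$ or the generator of $\rho$. On $W$ it rotates each circle of latitude of each fiber sphere, and so it preserves $\bar\sigma_0$. Therefore it preserves $\bar\sigma_P$, and the flow of $\Theta$ spreads $\bar\sigma_P$ to a $\Theta$-invariant Poisson structure $\bar\sigma$ on $B\setminus Q$ that is tangent to the pages. Near $Q$ it is pulled back from $Q$, so it extends to $B$.

Transport $\vartheta_P$ by the flow of $\Theta$ for times in $(-\frac{3\pi}2,\frac{3\pi}2)$. The pages with $|\theta|\leq\frac\pi2$ receive one flat leafwise connection, and the other pages receive two. Combine them by a partition of unity in the variable $\theta$. The result is flat, since $\theta$ is constant on leaves. Near $K$ all these connections are pulled back from $K$. Let $\sigma$ be the resulting lift of $\bar\sigma$. The first two properties are clear, and so is $L_\Theta\sigma=0$ on $\{|\theta|<\frac\pi2\}$. Everywhere $L_\Theta\sigma$ projects to $L_\Theta\bar\sigma=0$, which means that $X\wedge L_\Theta\sigma=0$.

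It remains to see that $\sigma$ is standard. By Step 2, the plane field of $\bar\sigma_P$ is homotopic to $\xi_0$ through plane fields that equal $\xi_0$ near $W$ and are pulled back from $Q$ for small $r$. All of these are invariant under the time $2\pi$ map, so the homotopy spreads to $B$. Lifting it to $\bS^7$ gives a homotopy from the plane field of $\sigma$ to $\xi_{\bH^2}$.
\end{proof}

\subsection{The other two directions}\label{subsec:subst}

Rescale the coordinate $z$ so that on $K\times D$, where $D=\{|z|<3\}$, the structure $\sigma$ is pulled back from $K$ and $\Theta=\partial_\theta$. From now on $r=|z|$ refers to the rescaled coordinate. Let $\phi$ be the angle on an auxiliary circle $\bS^1$.

\begin{definition}{\rm(Admissible structures)}
Let $N$ be a manifold. A $\partial_\phi$-invariant Poisson structure $\Lambda$ of rank two on $\bS^1\times D\times N$ is {\em admissible} if on $\{r>2\}$ it has the form
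\[\Lambda=\partial_\theta\wedge V+\Lambda',\]
where $V$ and $\Lambda'$ are tangent to $\bS^1\times N$ and independent of $r$, and $V$ is a multiple of $\partial_\phi$ wherever $|\theta|\geq1$.
\end{definition}

An admissible $\Lambda$ determines a bivector field $\hat\Lambda$ on $\bS^7\times N$ by substitution. Over $K\times D$, replace $\partial_\phi$ by $X$. Over the complement of $K\times\{r\leq2\}$, take the expression for $\Lambda$ on $\{r>2\}$, replace $\partial_\phi$ by $X$ and $\partial_\theta$ by $\Theta$, and pull back the coefficients by the map $\theta$. The two definitions agree on the overlap.

\begin{lemma}\label{lem:subst}{\rm(Substitution)}
If $\Lambda$ is admissible, then $\sigma+\hat\Lambda$ is an $X$-invariant Poisson structure of rank four on $\bS^7\times N$.
\end{lemma}

\begin{proof}
In either region, write $\Lambda$ in terms of local coordinate vector fields. The substituted fields commute, are pointwise independent, and act on the coefficients in the same way as the coordinate fields. So $\hat\Lambda$ is Poisson of rank two. The span of the substituted fields meets the plane of $\sigma$ only in zero. Over $K\times D$ this holds because $\sigma$ is horizontal and tangent to $K$. In the other region it holds because $\sigma$ is horizontal, $d\theta$ vanishes on $X$ and on the plane of $\sigma$, and $d\theta(\Theta)=1$.

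We compute $[\sigma,\hat\Lambda]$ term by term using \eqref{eq:leibniz}. All the coefficients are Casimirs of $\sigma$, and all the fields other than $\Theta$ preserve $\sigma$. On $\{|\theta|<\frac\pi2\}$, so does $\Theta$. On $\{|\theta|>1\}$ the field $\Theta$ occurs only in a multiple of $X\wedge\Theta$, and $X\wedge L_\Theta\sigma=0$. Hence $[\sigma,\hat\Lambda]=0$, and Lemma \ref{lem:sum} \eqref{part:sum} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seven}]
Fix a smooth function $f$ on $(0,3)$ with
\begin{equation}\label{eq:f}
f(r)=1/r\ \text{ for } r\leq\tfrac32,\qquad f(r)=0\ \text{ for } r\geq2.
\end{equation}
The bivector field $\Lambda=(\partial_\phi+f(r)\partial_r)\wedge\partial_\theta$ is a product of independent commuting fields for $r>0$. Near $r=0$ it equals $\partial_\phi\wedge\partial_\theta+\partial_x\wedge\partial_y$, where $z=x+iy$. So it is a Poisson structure of rank two on $\bS^1\times D$, namely a Reeb component with a collar. It is admissible, with $N$ a point, and Lemma \ref{lem:subst} proves the theorem.
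\end{proof}

\section{Model pieces}\label{sec:model}

In this section we prove Theorem \ref{thm:main}. We first state the results about the two model pieces and deduce the theorem from them. The pieces are constructed in Sections \ref{subsec:cap} and \ref{subsec:pants}.

\subsection{Assembling the spheres}\label{subsec:assemble}

For every quaternionic space $E$, fix a standard structure $\sigma_E$ on $\bS(E)$. If $E\cong\bH^2$, take the one from Proposition \ref{prop:pages}. The boundary components occurring below are products $\bS(E)\times\bS(E')$, with collars given by polar coordinates. A Poisson structure is {\em split} at such a component if it equals $\sigma_E+\sigma_{E'}$ in a thin collar.

\begin{proposition}\label{prop:cap}{\rm(Caps)}
For every quaternionic space $E$, the manifold $\bS^7\times\bD(E)$ has a Poisson structure of rank four that is split at the boundary.
\end{proposition}

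Let $E_1$, $E_2$, $E_3$ be quaternionic spaces, and let $\Sigma$ be the sphere of radius $\sqrt{23}$ in their sum. (The radius is chosen to simplify later formulas.) The sets $\{|x_a|^2\geq12\}\subset\Sigma$, $a=1,2,3$, are pairwise disjoint, and polar coordinates identify them with $\bS(E_a)\times\bD(E_b\oplus E_c)$. Here and below, $(a,b,c)$ is a cyclic permutation of $(1,2,3)$. The {\em pair of pants} is
\[\mathcal{M}=\{x\in\Sigma:\ |x_a|^2\leq12\ \text{ for }a=1,2,3\}.\]

\begin{proposition}\label{prop:pants}{\rm(Pairs of pants)}
The manifold $\mathcal{M}$ has a Poisson structure of rank four that is split at each of the three boundary components $\bS(E_a)\times\bS(E_b\oplus E_c)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a quaternionic space $E$ {\em good} if, for every quaternionic space $E'$, the manifold $\bS(E)\times\bD(E')$ has a Poisson structure of rank four that is split at the boundary. By Proposition \ref{prop:cap}, $\bH^2$ is good. If $E_1$ and $E_2$ are good, then so is $E_1\oplus E_2$. Indeed,
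\[\bS(E_1\oplus E_2)\times\bD(E_3)\cong\{x\in\Sigma:|x_3|^2\leq12\}\]
is the union of $\mathcal{M}$, $\bS(E_1)\times\bD(E_2\oplus E_3)$ and $\bS(E_2)\times\bD(E_3\oplus E_1)$, and split structures on these pieces fit together smoothly. By induction $\bH^{2l}$ is good for all $l\geq1$. For $l\geq2$, the decomposition
\[\bS^{8l-1}=\big(\bS(\bH^{2l-2})\times\bD(\bH^2)\big)\cup\big(\bD(\bH^{2l-2})\times\bS(\bH^2)\big)\]
gives a Poisson structure of rank four on $\bS^{8l-1}$. The case $l=1$ is Theorem \ref{thm:seven}, and the case of $\bS^5$ is Mitsumatsu's theorem \cite{Mit}.

Conversely, suppose that $\bS^n$ has a Poisson structure of rank four. Then $n\geq5$, since $\bS^4$ is not symplectic. The tangent bundle is a sum of two orientable bundles of smaller rank, so its Euler class vanishes and $n$ is odd. Let $n\geq9$. A sphere $\bS^n$ with a field of $k$-planes, where $2k\leq n$, has $k$ independent vector fields \cite[Theorem 27.16]{Steenrod}. The maximal number of independent vector fields is $1$ for $n\equiv1\pmod 4$ and $3$ for $n\equiv3\pmod 8$, see \cite{Adams}. Therefore $n\equiv7\pmod 8$.
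\end{proof}

\subsection{Caps}\label{subsec:cap}

The cap is obtained by keeping $\sigma$ fixed, and moving the other two directions from $\bS^7$ into $E$ as the radius in $E$ increases.

\begin{proof}[Proof of Proposition \ref{prop:cap}]
Let $t$ be the radius on $E$, and $Y(w)=w\qi$ the Hopf field of $E$. It is enough to find an admissible structure $\Lambda$ on $\bS^1\times D\times E$ that equals $\partial_t\wedge Y$ for $t\geq7$. Indeed, Lemma \ref{lem:subst} then gives a Poisson structure of rank four on $\bS^7\times E$ that equals $\sigma+\partial_t\wedge Y$ for $t\geq7$. By Section \ref{subsec:planes} and Theorem \ref{thm:thurston}, the second summand can be changed on $\{t>8\}$, through a Poisson structure of rank two on $E\setminus\{0\}$, so that it equals $\sigma_E$ for $t\geq9$. We then restrict to $\{t\leq10\}$.

\vskip .1in
{\sc Step 1}: {\em An explicit structure away from part of the axis.}

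Let $\alpha$, $\beta$, $\gamma$ be smooth functions of $t$ with values in $[0,1]$, which pass from $0$ to $1$ on the intervals $[1,2]$, $[2,3]$, $[3,4]$ respectively and are constant on either side. With $f$ as in \eqref{eq:f}, define for $r>0$
\[\Lambda_0=\big((1-\beta)\partial_\phi+\beta\,\partial_t+(1-\gamma)f(r)\,\partial_r\big)\wedge\big((1-\alpha)\partial_\theta+\alpha Y\big).\]
The two factors are independent, and their bracket is $\beta\alpha'(Y-\partial_\theta)=0$. So $\Lambda_0$ is Poisson of rank two. For $t\leq1$ it is the Reeb structure used for Theorem \ref{thm:seven}, and for $t\geq4$ it is $\partial_t\wedge Y$. Hence it extends smoothly, with rank two, to the complement of $\{r=0,\ 1\leq t\leq4\}$. On $\{r>2\}$ it satisfies the conditions for admissibility, because $\beta(1-\alpha)=0$.

Consider the solid cylinder
\[C=\{(z,t):|z|\leq1,\ \tfrac12\leq t\leq7\}.\]
Near $\partial C\times\bS(E)$, the structure $\Lambda_0$ is horizontal for the trivial circle bundle with fiber coordinate $\phi$. Its projected plane field lies in the span of the six independent fields
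\[\partial_x,\quad\partial_y,\quad\partial_t,\quad w\qi,\quad w\qj,\quad w\qk,\]
with coefficients that depend only on $(z,t)$. It is thus given by a map $\partial C\to\Gr(6)$. Let $e\in\Z$ be the Euler number of this map.

\vskip .1in
{\sc Step 2}: {\em Cancelling the Euler number.}

On the rectangle $G=\{(\theta,t):|\theta|\leq1,\ 5\leq t\leq6\}$ we have $\Lambda_0=\partial_t\wedge Y$. Regard $G$ as a subset of the side of $\partial C$. Choose a map $G\to\Gr(5)$ that equals $\langle\partial_t,Y\rangle$ near $\partial G$ and has relative Euler number $-e$, where $\R^5$ is spanned by $\partial_\theta,\partial_t,w\qi,w\qj,w\qk$. It defines a plane field on $G\times\bS(E)$. By Theorem \ref{thm:flat}, there is a horizontal structure $\lambda$ on $\bS^1\times G\times\bS(E)$ in this relative homotopy class that equals $\partial_t\wedge Y$ near the boundary.

Replace $\Lambda_0$ by $\lambda$, taken independent of $r$, on $\{r>\frac12,\ (\theta,t)\in G\}$. The result is smooth on a neighborhood of the complement of the interior of $C\times\bS(E)$. It still satisfies the conditions on $\{r>2\}$, since the change is confined to $\{|\theta|<1\}$.

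Along $\partial C\times\bS(E)$, the projected plane field is now homotopic to one given by a map $\partial C\to\Gr(6)$ of Euler number zero. Such a map is null-homotopic, so the plane field extends over $C\times\bS(E)$. Theorem \ref{thm:flat} extends the structure over this region, and gives the required $\Lambda$.
\end{proof}

\subsection{Pairs of pants}\label{subsec:pants}

\begin{proof}[Proof of Proposition \ref{prop:pants}]
Write $S_a=\bS(E_a)$, let $X_a$ be its Hopf field, and put $t_a=|x_a|^2-8$. The point $(t_1,t_2,t_3)$ lies in the plane
\[\Pi=\{t_1+t_2+t_3=-1\}.\]
The part of $\mathcal{M}$ where no $x_a$ vanishes is
\[S_1\times S_2\times S_3\times\{-8<t_1,t_2,t_3\leq4\}.\]
We first construct a Poisson structure $\pi$ on all of $S_1\times S_2\times S_3\times\Pi$.

\vskip .1in
{\sc Step 1}: {\em Structures of rank two.}

By Corollary \ref{cor:adapted} and Section \ref{subsec:planes}, there is a Poisson structure $\sigma_a$ of rank two on $S_a\times\R$, with an adapted vector field $U_a$, such that
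\[(\sigma_a,U_a)=(X_a\wedge\partial_t,\ \partial_t)\ \text{ for }t\leq1,\qquad
(\sigma_a,U_a)=(\sigma_{E_a},\ 0)\ \text{ for }t\geq2.\]
We apply the corollary to the plane field that, as $t$ runs through $(1,2)$, first follows the homotopy of Section \ref{subsec:planes} from $\langle X_a,\partial_t\rangle$ to $\xi_{E_a}$, and then a homotopy on $S_a$ from $\xi_{E_a}$ to the plane field of $\sigma_{E_a}$.

Next consider $S_b\times S_c\times\R$, with coordinate $s$ on the last factor. Let $\mu(s)\in[0,1]$ equal $1$ near $s=0$ and vanish for $|s|\geq1$. For $|s|\leq2$ define
\[Z_a=(1-\mu)\partial_s+\mu\,(X_b+X_c),\qquad
\tau_a=\begin{cases}X_b\wedge Z_a,&s\geq0,\\ Z_a\wedge X_c,&s\leq0.\end{cases}\]
Near $s=0$ both formulas give $X_b\wedge X_c$. Since $Z_a$ commutes with $X_b$ and $X_c$, the bivector field $\tau_a$ is Poisson of rank two and $Z_a$ is adapted to it. Extend the pair to all $s$ by
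\[(\tau_a,Z_a)=\begin{cases}(\sigma_b,U_b)\ \text{ with }t=s-1,&s\geq1,\\ (\sigma_c,-U_c)\ \text{ with }t=-s-1,&s\leq-1.\end{cases}\]
The definitions agree for $1\leq|s|\leq2$.

\vskip .1in
{\sc Step 2}: {\em The structure outside a triangle.}

On the half-plane $\Pi_a=\{t_a>0\}$ the sets $\{t_b\geq0\}$ and $\{t_c\geq0\}$ are disjoint, and lie on opposite sides of the axis $\{t_b=t_c\}$. So we can choose coordinates $(t_a,s):\Pi_a\to(0,\infty)\times\R$ with
\[s=t_b+1\ \text{ if }t_b\geq0,\qquad s=0\ \text{ if }t_b=t_c,\qquad s=-t_c-1\ \text{ if }t_c\geq0.\]
They identify the region over $\Pi_a$ with $(S_a\times(0,\infty))\times(S_b\times S_c\times\R)$. There we put
\[\pi=\sigma_a+\tau_a-U_a\wedge Z_a,\]
which is Poisson of rank four by Lemma \ref{lem:sum} \eqref{part:twist}. Over $\Pi_a\cap\Pi_b$, both definitions give $\sigma_a+\sigma_b-U_a\wedge U_b$ in the coordinates $(t_a,t_b)$. So $\pi$ is well defined over $\Pi_1\cup\Pi_2\cup\Pi_3$. We retain it over a neighborhood of the complement of the interior of the triangle
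\[\Delta=\{t_1,t_2,t_3\leq\tfrac12\}.\]
On the side $\{t_a=\frac12\}$ of $\Delta$ we have $|s|\leq\frac32$, so the explicit formulas of Step 1 hold near it. Writing $\partial_t$ for the coordinate field of $t_a$, and expanding the products, we obtain
\begin{equation}\label{eq:sides}
\pi=\begin{cases}
X_a\wedge X_b+(X_a+Z_a)\wedge(\partial_t-X_b),&s\geq0,\\
X_c\wedge X_a+(X_a+Z_a)\wedge(\partial_t+X_c),&s\leq0.
\end{cases}
\end{equation}

\vskip .1in
{\sc Step 3}: {\em Extension over a tripod.}

Let $\Gamma\subset\Delta$ be the union of the three segments from the center of $\Delta$ to the midpoints of its sides. Put $T=X_1+X_2+X_3$. We have
\begin{equation}\label{eq:cyclic}
X_a\wedge X_b-X_b\wedge X_c=T\wedge X_b .
\end{equation}
Near the midpoint of the side $\{t_a=\frac12\}$ we have $X_a+Z_a=T$. By \eqref{eq:sides} and \eqref{eq:cyclic}, near each of the three midpoints
\begin{equation}\label{eq:tripod}
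\pi=X_1\wedge X_2+T\wedge L,\qquad L=L_0+\textstyle\sum_a l_aX_a,
\end{equation}
where $L_0$ is a nowhere zero vector field on an open subset of $\Pi$ and the $l_a$ are functions on that subset. Since $\Gamma$ is a tree, the data $L_0$, $l_a$ extend to $\Op(\Gamma)$ with $L_0$ nowhere zero. Define $\pi$ over $\Op(\Gamma)$ by \eqref{eq:tripod}. It is Poisson of rank four, because the four fields $X_1$, $X_2$, $T$, $L$ commute and are independent.

\vskip .1in
{\sc Step 4}: {\em Extension over the triangle.}

The tripod cuts $\Delta$ into three disks
\[\Delta_{ab}=\Delta\cap\{t_c\leq t_a,\ t_c\leq t_b\}.\]
Over $\Delta_{ab}$ we use the free action of $\bT^2$ generated by $X_a$ and $X_b$. By \eqref{eq:sides}, \eqref{eq:cyclic} and \eqref{eq:tripod}, the bivector field $\pi-X_a\wedge X_b$ is invariant and decomposable over $\Op(\partial\Delta_{ab})$, and has non-zero projection to the quotient by $\bT^2$. It is Poisson, since $\pi$ is Poisson and invariant. Thus it is a horizontal structure.

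Its projected plane lies in the three-dimensional space $T\Pi\oplus\R X_c$, with coefficients that depend only on the point of $\Pi$. So it is given by a loop $\partial\Delta_{ab}\to\Gr(3)$, which extends over the disk. By Theorem \ref{thm:flat}, the horizontal structure extends over $\Delta_{ab}$. Adding $X_a\wedge X_b$ gives an extension of $\pi$ of rank four, by Lemma \ref{lem:sum} \eqref{part:sum}.

\vskip .1in
{\sc Step 5}: {\em Passing to $\mathcal{M}$.}

At a point of $\mathcal{M}$ with $x_c=0$ we have $t_a+t_b=7$, and hence $t_a,t_b\geq3$. Near such a point $\pi=\sigma_{E_a}+\sigma_{E_b}$, which is smooth in the coordinates $S_a\times S_b\times E_c$. So $\pi$ defines a Poisson structure of rank four on $\mathcal{M}$.

A collar of the boundary component $\{t_a=4\}$ is the product of $S_a$ with a spherical shell in $E_b\oplus E_c$. There $\pi=\sigma_{E_a}+\tau_a$, where $\tau_a$ is now a Poisson structure of rank two on the shell, tangent to the concentric spheres. We claim that it is standard on each of these spheres.

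By the choice made in Step 1, the plane field of $\tau_a$ on $S_b\times S_c\times\R$ is homotopic to a plane field $\eta$ with two properties. It lies in the span of the seven unit vectors in the directions
\[\partial_s,\quad x_b\qi,\ x_b\qj,\ x_b\qk,\quad x_c\qi,\ x_c\qj,\ x_c\qk,\]
with coefficients that depend only on $s$. It equals $\xi_{E_b}$ for $s\geq3$, and $\xi_{E_c}$ for $s\leq-3$. In these two ranges the homotopy is pulled back from $S_b$ and $S_c$ respectively, so it extends over the whole sphere $\bS(E_b\oplus E_c)$. Now $\eta$ and $\xi_{E_b\oplus E_c}$ are both described by paths in $\Gr(7)$ from $\xi_{E_c}$ to $\xi_{E_b}$. As $\Gr(7)$ is simply connected, the paths are homotopic with fixed endpoints. This gives a homotopy of plane fields on the sphere, and proves the claim.

By Theorem \ref{thm:thurston} we can therefore change $\tau_a$ inside the shell so that it equals $\sigma_{E_b\oplus E_c}$ near $\{t_a=4\}$. Doing this in three disjoint collars makes $\pi$ split at the boundary.
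\end{proof}

\section{Flat connections along foliations}\label{sec:flat}

In this section we prove Theorem \ref{thm:flat}. We first move the curvature into disjoint flow boxes, and then remove it by changing the foliation in each box. We use twice the Poincar\'e lemma with compact supports and parameters: in a flow box $\R^2\times\R^m$, a compactly supported leafwise two-form with zero integral over every plaque is $d_\F$ of a compactly supported leafwise one-form.

\subsection{Concentrating the curvature}

Reducing leafwise forms of top degree to functions on a transversal is an idea of Haefliger \cite{Haefliger}. We need the transversals to be disjoint. Write $m=\dim N-2$, and use coordinates $(x_1,x_2,y)$ on $[-4,4]^2\times\bD^m$. Fix a two-form $\upsilon$ on the plane, of integral one, with support in $(-2,-1)\times(-1,1)$.

\begin{lemma}\label{lem:concentrate}{\rm(Concentration)}
Let $\F$ be a foliation of $N$ by surfaces, and let $\Omega$ be an $\R^d$-valued leafwise two-form with compact support in an open set $O$. Then there are a leafwise one-form $\beta$ with compact support in $O$, and finitely many pairwise disjoint flow boxes $[-4,4]^2\times\bD^m\subset O$, such that $\Omega-d_\F\beta$ vanishes outside the boxes and in each box has the form
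\begin{equation}\label{eq:curv}
f(y)\,\upsilon\otimes e .
\end{equation}
Here $e\in\R^d$, and $f$ is a function supported in the interior of $\bD^m$; both depend on the box.
\end{lemma}

\begin{proof}
Write $\Omega$ as a finite sum $\sum_\nu\Omega_\nu\otimes e_\nu$, where $\Omega_\nu$ is real-valued and compactly supported in a flow box $V_\nu\cong\R^2\times\R^m$ in $O$. Let $C_\nu\subset\R^m$ be the projection of its support.

We choose, successively in $\nu$, finitely many transverse disks $\{p\}\times D'\subset V_\nu$, where $D'\subset\R^m$ is a closed ball, so that the interiors of the balls cover $C_\nu$ and all the disks chosen are pairwise disjoint. This is possible for the following reason. The disks chosen for smaller $\nu$ form a compact set that meets each plaque of $V_\nu$ in a discrete set. So each $y\in C_\nu$ is the center of a ball $D'$ such that $\{p\}\times D'$ misses the earlier disks for all $p$ in a non-empty open set. Take a finite subcover, and take distinct points $p$ for its members.

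Thicken the disks along the plaques to pairwise disjoint flow boxes. The integral of $\Omega_\nu$ over plaques is a function on $\R^m$ supported in $C_\nu$. By a partition of unity it is a sum of functions $f$ supported in the interiors of the chosen balls. The difference between $\Omega_\nu$ and the sum of the corresponding forms $f\upsilon$ has zero integral over each plaque of $V_\nu$, and the Poincar\'e lemma finishes the proof.
\end{proof}

\subsection{Removing the curvature}

\begin{lemma}\label{lem:plug}{\rm(A plug)}
Let $m\geq2$, and let $\F$ be the product foliation of the box $[-4,4]^2\times\bD^m$. Let $\vartheta$ be a leafwise connection on a $\bT^d$-bundle over the box, with curvature \eqref{eq:curv}. Then there are a foliation $\F'$ of the box and a flat connection along $\F'$ that agree with $\F$ and $\vartheta$ near the boundary, such that $T\F'$ is homotopic to $T\F$ relative to a neighborhood of the boundary.
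\end{lemma}

\begin{proof}
We first write $f$ as a coboundary. For small $\eps>0$, the maps
\[\psi_t(y)=\big(y_1+t\eps f(y),\,y_2,\dots,y_m\big),\qquad t\in[0,1],\]
are diffeomorphisms of $\bD^m$. They are the identity outside the support of $f$, and so they preserve that support. Let $u$ be a function supported in the interior of $\bD^m$ that equals $y_1/\eps$ on the support of $f$. Then
\begin{equation}\label{eq:cobound}
u\circ\psi_1-u=f .
\end{equation}

Next we create the holonomy $\psi_1$. Let $\chi_1(x_1)\in[0,1]$ equal $0$ near $(-\infty,-1]$ and $1$ near $[1,\infty)$. Let $V_{x_1}$ be the time-dependent vector field on $\bD^m$ that generates the isotopy $x_1\mapsto\psi_{\chi_1(x_1)}$. Let $\chi_2(x_2)$ equal $1$ near $[-2,2]$ and have support in $(-3,3)$. The plane field
\[\big\langle\,\partial_{x_1}+\chi_2(x_2)V_{x_1},\ \partial_{x_2}\big\rangle\]
is homotopic to $T\F$, by scaling $V$. It is integrable outside a compact subset of
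\[H=(-1,1)\times\{2<|x_2|<3\}\times\operatorname{int}\bD^m .\]
By Theorem \ref{thm:thurston}, a homotopy supported in $H$ turns it into a foliation $\F'$. This foliation agrees with $\F$ outside a compact subset of the interior of
\[H'=[-1,1]\times[-3,3]\times\bD^m .\]
The set $H''=(-2,2)^2\times\operatorname{int}\bD^m$ is a flow box for $\F'$, whose plaques are the graphs $y=\psi_{\chi_1(x_1)}(y_0)$.

The connection $\vartheta$ is flat near $H'$, and the plaques there are simply connected. So the bundle has a trivialization over $\Op(H')$ in which $\vartheta$ is the trivial connection. Define a connection $\vartheta'$ along $\F'$ to be the trivial connection over $\Op(H')$ and to be $\vartheta$ elsewhere. Its curvature is still \eqref{eq:curv}.

Choose a function $\kappa=\kappa_1(x_1)\kappa_2(x_2)$ with support in $(-4,4)^2$, where $\kappa_1=1$ on $[-2,2]$, $\kappa_2=0$ on $(-\infty,-1]$, and $\kappa_2=1$ on $[1,3]$. Consider the one-form $\gamma=u(y)\,d\kappa$, for which $d\gamma=du\wedge d\kappa$. Outside $H'$ the function $u$ is constant along the leaves of $\F'$. Inside $H'$ the form $d\kappa$ vanishes unless $|x_2|\leq1$. So $d_{\F'}\gamma$ has compact support in $H''$. By \eqref{eq:cobound}, its integral over the plaque with parameter $y_0$ is
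\[u(\psi_1(y_0))-u(y_0)=f(y_0).\]
The form $f\upsilon$ is also compactly supported in $H''$, and has the same integrals. By the Poincar\'e lemma, $f\upsilon-d_{\F'}\gamma=d_{\F'}\beta$ with $\beta$ compactly supported in $H''$. The connection $\vartheta'-(\gamma+\beta)\otimes e$ is flat, and equals $\vartheta$ near the boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
By Theorem \ref{thm:thurston}, $\xi$ is homotopic relative to $\Op(A)$ to the tangent field of a foliation $\F$. Extend the leafwise connection defined by $\sigma$ near $A$ to all of $N$. Its curvature has compact support in $N\setminus A$. By Lemma \ref{lem:concentrate}, after changing the connection away from $A$, the curvature is supported in finitely many disjoint flow boxes in $N\setminus A$ and has the form \eqref{eq:curv} in each. Applying Lemma \ref{lem:plug} in every box gives a foliation in the same relative homotopy class, with a flat leafwise connection. The foliation is oriented by the homotopy. Extending the leafwise area form from $\Op(A)$, we obtain the required horizontal structure.
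\end{proof}

\end{document}
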